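\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\Uq}{\mathrm U_q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[Vertex operator representations at arbitrary level]{Vertex operator representations of quantum affine superalgebras at arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
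Let $\Uq(\g)$ be the quantum affine superalgebra, in the Drinfeld realisation, attached to any basic classical Lie superalgebra and any choice of simple roots. We realise its currents by free fields at every level, on Fock spaces which contain highest weight vectors of all weights. The same is done for the twisted quantum affine algebras and for the series $\Sl(1|2n)^{(2)}$ and $\osp(2|2n)^{(2)}$. The currents come from a single recursion along a chain of even and odd reflections.
\end{abstract}
\subjclass[2020]{17B37, 17B69}
\keywords{quantum affine superalgebras; vertex operators; free field realisations; odd reflections; shuffle algebras}
\maketitle

\section{Introduction}

Vertex operator representations of quantum affine algebras were first found at level $1$ \cite{FJ,Ber,Ji}. Level $1$ representations of quantum affine superalgebras were later constructed in type $A$ \cite{KSU}, and by Xu and Zhang \cite{XZ1,XZ2} for the series $\osp(1|2n)^{(1)}$, $\Sl(1|2n)^{(2)}$ and $\osp(2|2n)^{(2)}$. At $q=1$ there is no restriction on the level: the realisation of Wakimoto and Feigin--Frenkel \cite{Wa,FF} exists at all levels and extends to superalgebras \cite{Ra}. Quantum realisations at arbitrary level were obtained for $\Sl(2)$ by Matsuo and Shiraishi \cite{Ma,Sh}, for $\Sl(n)$ by Awata, Odake and Shiraishi \cite{AOS}, and for $\Sl(m|n)$ with its distinguished simple roots by Kojima \cite{Ko}.

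These type $A$ constructions start from explicit formulae and check the relations term by term. Such a check is hard to imagine for the orthosymplectic and exceptional superalgebras, whose Serre relations are complicated and depend on the Dynkin diagram. We know of no realisation at arbitrary level for these families in the literature.

In this paper we construct vertex operator representations at every level for the untwisted quantum affine superalgebras of all the types
\[
\Sl(m|n),\qquad \osp(m|2n),\qquad D(2,1;\alpha),\qquad G(3),\qquad F(4),
\]
for every Dynkin diagram. The number of free fields equals the dimension of the finite dimensional superalgebra. The construction also applies to ordinary quantum affine algebras, including the twisted ones, and to all three series of Xu and Zhang. The main results are Theorem \ref{thm:main}, which gives the representations, and Theorem \ref{thm:hw}, which shows that every highest weight occurs in them.

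We pass from the negative simple roots to the positive ones by a chain of even and odd reflections, starting with zero currents. At each step we add a new free field to one current and then reflect all the currents. The last step yields the positive currents. The modified currents met along the way turn out to be dual to them, and they supply the negative currents. Two mirror copies of this structure, joined by the Cartan currents, give a representation of any prescribed level. No Serre relation is checked individually.

Several ideas come from earlier work. Adding a field to a current is a loop version of Feigin's homomorphism \cite{Be}. Reflecting currents by taking residues is due to Ding and Khoroshkin \cite{DK}, and our treatment of it is guided by the reflections of Nichols algebras \cite{He} and the twisting of coproducts \cite{KT}. The relation between correlation functions and shuffle algebras goes back to Enriquez \cite{En}. The use of two mirror copies is modelled on the cluster realisations of quantum groups \cite{SS,Ip}. Vertex operator versions of cluster seeds, including realisations of quantum affine $\Sl(2)$, appear in \cite{BBF}.

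We work throughout with the Drinfeld realisation; see Remark \ref{rem:pres}. For each positive isotropic root we use two charged fermion pairs, where the classical Wakimoto module uses one. We do not study the limit $q\to1$, screening operators, or twisted superalgebras other than the two series above.

\section{Drinfeld realisation and shuffle algebras}

Let $\g$ be one of
\begin{equation}\label{eq:list}
\dot\g^{(1)},\qquad \text{a twisted affine Lie algebra},\qquad \Sl(1|2n)^{(2)},\qquad \osp(2|2n)^{(2)}.
\end{equation}
In the first case $\dot\g$ is a basic classical Lie superalgebra or a simple Lie algebra, and in type $A$ we take $\dot\g=\Sl(m|n)$. In the other cases $\dot\g$ is obtained by deleting the node $0$. It has type $B_n$ for $A_{2n}^{(2)}$, and is $\osp(1|2n)$ for the last two series.

Let $\Pi=\{\alpha_i\mid i\in I\}$ be any base of the root system of $\dot\g$. Let $Q$ be the lattice freely generated by $\Pi$, with its invariant form and its parity $|\alpha|$. Put $q^b=e^{\hbar b}$ for a fixed $\hbar\in\C$. We assume that $q^{(\alpha,\beta)}$ is not a root of unity whenever $\alpha,\beta$ are roots with $(\alpha,\beta)\neq0$. Set
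\[
\chi(\alpha,\beta)=(-1)^{|\alpha||\beta|}q^{(\alpha,\beta)},\qquad t_i=\chi(\alpha_i,\alpha_i),\qquad s_{ij}=q^{(\alpha_i,\alpha_j)}.
\]
If $\g$ is twisted and is neither $A_{2n}^{(2)}$ nor $\Sl(1|2n)^{(2)}$, let $d_i$ be the order of the twist for the long simple roots. In all other cases $d_i=1$. Put $d_{ij}=\max(d_i,d_j)$.

The nodes are of three kinds. A node $i$ is \emph{isotropic} if $(\alpha_i,\alpha_i)=0$. It is \emph{special} if $\g$ is untwisted and $\alpha_i$ is odd and non-isotropic, or if $\g=A_{2n}^{(2)}$ and $\alpha_i$ is short. All other nodes are \emph{ordinary}.

\subsection{Drinfeld realisations}
Write $G_s(x)=(sx-1)/(x-s)$. For $i\ne j$ put
\[
g_{ij}(x)=(-1)^{|\alpha_i||\alpha_j|}G_{s_{ij}}(x^{d_{ij}}),\qquad
\zeta_{ij}(z,w)=\begin{cases}\pm(s_{ij}z^{d_{ij}}-w^{d_{ij}}),&s_{ij}\ne1,\\ \pm1,&s_{ij}=1,\end{cases}
\]
with signs chosen so that
\begin{equation}\label{eq:g}
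g_{ij}(z/w)=\zeta_{ij}(z,w)/\zeta_{ji}(w,z).
\end{equation}
For $i=j$ we use the following table, where $t=t_i$ and $d=d_i$; then \eqref{eq:g} still holds.
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|c|c|c}
&\text{ordinary}&\text{isotropic}&\text{special}\\ \hline
g_{ii}(x)&G_t(x^d)&-1&-G_{t^2}(x)G_{-1/t}(x)\\
\zeta_{ii}(z,w)&\dfrac{tz^d-w^d}{z^d-w^d}&\dfrac1{w-z}&\dfrac{(t^2z-w)(t^{-1}z+w)}{z-w}
\end{array}
\]
In all cases $g_{ij}=g_{ji}$, $g_{ij}(x)g_{ij}(1/x)=1$ and $g_{ij}(\infty)=\chi(\alpha_i,\alpha_j)$.

For $\beta=\sum n_i\alpha_i\in Q_+$ take $n_i$ variables of colour $i$. Let $\Lambda_\beta$ be the ring of Laurent polynomials in their $d_i$-th powers which are symmetric in each colour. We omit the subscripts of $\zeta$ and $g$ when the colours determine them. The shuffle product on $\bigoplus_\beta\Lambda_\beta$ is
\[
P*R=\sum_{A\sqcup B}P(z_A)R(z_B)\prod_{a\in A,\,b\in B}\zeta(z_a,z_b).
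\]
Let $S=\bigoplus S_\beta$ be the subalgebra generated by the $\Lambda_{\alpha_i}$. Each $S_\beta$ is a homogeneous ideal of the ring $\Lambda_\beta$. It is stable under inversion of all the variables, because $\zeta_{ji}(1/w,1/z)/\zeta_{ij}(z,w)$ is a monomial symmetric in $(i,z)$ and $(j,w)$.

\begin{defi}\label{def:U}
The superalgebra $\Uq(\g)$ is generated by central elements $C^{\pm1/2}$ and by the elements $e_{i,r},f_{i,r},K_i^{\pm1},h_{i,r}$ occurring in
\[
e_i(z)=\sum_{r}e_{i,r}z^{-r},\quad f_i(z)=\sum_rf_{i,r}z^{-r},\quad
\psi_i^\pm(z)=K_i^{\pm1}\exp\sum_{r>0}h_{i,\pm r}z^{\mp r},
\]
where $r\in d_i\Z$. Here $e_{i,r}$ and $f_{i,r}$ have parity $|\alpha_i|$, and the rest are even. The relations are as follows.

(1) Currents $\psi$ with the same sign commute. With $g^\circ_{ij}=(-1)^{|\alpha_i||\alpha_j|}g_{ij}$ and $\delta_i(x)=\sum_{r\in d_i\Z}x^r$,
\begin{align}
\psi_i^+(z)\psi_j^-(w)&=\frac{g_{ij}(Cz/w)}{g_{ij}(C^{-1}z/w)}\,\psi_j^-(w)\psi_i^+(z),\label{eq:pp}\\
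\psi_i^\pm(z)e_j(w)&=g^\circ_{ij}(C^{\pm1/2}z/w)\,e_j(w)\psi_i^\pm(z),\label{eq:pe}\\
\psi_i^\pm(z)f_j(w)&=g^\circ_{ij}(C^{\mp1/2}z/w)^{-1}f_j(w)\psi_i^\pm(z),\label{eq:pf}\\
[e_i(z),f_j(w)]&=\delta_{ij}\Big(\delta_i\big(\tfrac z{Cw}\big)\psi_i^+(C^{1/2}w)-\delta_i\big(\tfrac{Cz}w\big)\psi_i^-(C^{-1/2}w)\Big).\label{eq:ef}
\end{align}
A rational function accompanying $\psi_i^\pm(z)$ is expanded in $z^{\mp1}$.

(2) Serre relations. A polynomial in the $e_{i,r}$ vanishes if it is killed by the homomorphism $\Upsilon$ from the free algebra to $S$ given by $e_{i,r}\mapsto z^r\in\Lambda_{\alpha_i}$. A polynomial in the $f_{i,r}$ vanishes if it is killed by the corresponding anti-homomorphism.
\end{defi}

\begin{rem}\label{rem:pres}
Condition (2) imposes all the Serre relations compatible with a triangular decomposition. Indeed, suppose that an algebra $U'$ defined by (1) and by homogeneous relations among the $e$'s and among the $f$'s has the usual decomposition $U'^-\otimes U'^0\otimes U'^+$. Let $u$ be a relation among the $e$'s. At $C^{1/2}=1$ we have $[u,f_j(z)]=\pm(u^+(z)\psi_j^+(z)-u^-(z)\psi_j^-(z))$. Here $\Upsilon(u^\pm(z))$ are the two expansions of $\Upsilon(u)(z,z_2,\dots)/\prod_a\zeta(z_a,z)$. The decomposition forces $u^+(z)=0$ in $U'$, so $\Upsilon(u)=0$ by induction on the height. The $f$'s are treated likewise, and $U'$ maps onto $\Uq(\g)$.

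For transcendental $q$, our modules are therefore modules over the Drinfeld--Jimbo algebras of all affine Lie algebras \cite{Da}, and of the three series in \cite{XZ1,XZ2}. For explicit relations in the presence of isotropic roots, and for what is known about their Chevalley presentations, see \cite{Ya,BFK,NT,DM}. We do not use those results.
\end{rem}

\subsection{Preliminary facts}

\subsubsection{Signs}\label{sec:signs}
Suppose that currents on a $Q$-graded space satisfy Definition \ref{def:U} with $g$ in place of $g^\circ$, and with the ordinary commutator in \eqref{eq:ef}. Multiply $f_i(z)$ and $\psi_i^\pm(z)$ on the right by the parity operator for every odd $\alpha_i$. The result is a representation of $\Uq(\g)$. From now on we use this form of the relations.

\subsubsection{Shuffle algebras}
To a point $(z_a)$ with coloured coordinates, attach the graph having an arrow $a\to b$ whenever the numerator of $\zeta(z_a,z_b)$ vanishes.

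\begin{lem}\label{lem:cycle}
{\rm(1)} If the graph has an oriented cycle, and the $z_a^{d_i}$ of each colour $i$ are distinct, then $S_\beta$ vanishes at the point.

{\rm(2)} If no point has an oriented cycle, then $S_\beta=\Lambda_\beta$. This applies to $\beta=n\alpha_i$ with $i$ not special, and to $\beta=\alpha_j+n\alpha_i$ with $i$ isotropic.
\end{lem}
\begin{proof}
The space $S_\beta$ is spanned by symmetrisations of monomials times $\prod_{a<b}\zeta(z_a,z_b)$, taken over all orderings of the variables. In case (1) every ordering has a vanishing factor. In case (2) the numerators of these products have no common zero, so they generate the unit ideal. Then $S_\beta$ contains every antisymmetrisation divided by the Vandermonde factors, and these exhaust $\Lambda_\beta$.
\end{proof}

\begin{lem}\label{lem:serre}
Suppose that each matrix element of a product of currents $e_{i_1}(z_1)\cdots e_{i_n}(z_n)$ is the expansion in $|z_1|\gg\dots\gg|z_n|$ of $R/\prod_{a<b}\zeta(z_b,z_a)$, where $R\in S$ does not depend on the order of the factors. Then the $e$'s satisfy the Serre relations. The same holds for the $f$'s, with denominator $\prod_{a<b}\zeta(z_a,z_b)$.
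\end{lem}
\begin{proof}
Write a relation $u$ as the constant term of $\sum_{\mathbf i}u_{\mathbf i}(z)e_{i_1}(z_1)\cdots e_{i_n}(z_n)$. We may take $R$ to be the symmetrisation of $v(w)\prod_{a<b}\zeta(w_b,w_a)$, with $v$ a monomial. The matrix element of $u$ is then the constant term of
\[
v(w)\sum_{\mathbf i,\sigma}u_{\mathbf i}(z)\prod_{a<b,\ \sigma(a)>\sigma(b)}g(z_a/z_b),\qquad z_a=w_{\sigma(a)},
\]
where $\sigma$ preserves colours. All the factors are expanded in the single region $|w_1|\ll\dots\ll|w_n|$. The sum is thus an expansion of $\Upsilon(u)/\prod_{a<b}\zeta(w_a,w_b)=0$. For the $f$'s, interchange the arguments of $\zeta$; this does not change $S_\beta$.
\end{proof}

\subsubsection{Reflections}
Fix a node $i$ of a base. For $j\neq i$ put $m_j=-2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$ if $i$ is not isotropic. If $i$ is isotropic, put $m_j=1$ when $(\alpha_i,\alpha_j)\ne0$, and $m_j=0$ otherwise. The reflected base consists of $-\alpha_i$ and the $\alpha_j+m_j\alpha_i$. Only the roots proportional to $\alpha_i$ change sign \cite[Chapter 1]{CW}.

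The following facts are read off from the lists of Dynkin diagrams \cite{FSS}.
\begin{itemize}
\item[(D1)] If $i$ is special, or odd and non-isotropic, then $m_j\in\{0,2\}$. If $m_j\neq0$ and $d_{ij}>d_i$, then $d_i=1$ and $m_j=d_{ij}$.
\item[(D2)] If $i$ is isotropic and $j$ is not, then $2(\alpha_i,\alpha_j)/(\alpha_j,\alpha_j)\in\{0,-1,-2\}$.
\item[(D3)] If three simple roots are pairwise non-orthogonal, their three scalar products add up to $0$.
\end{itemize}
The triangles in (D3) are proportional to $(2,-1,-1)$ for $\osp(2m|2n)$, to $(1,\alpha,-1-\alpha)$ for $D(2,1;\alpha)$, to $(3,-2,-1)$ for $G(3)$, and to $(2,-1,-1)$ or $(3,-2,-1)$ for $F(4)$.

Start from $-\Pi$ and keep reflecting in simple roots which are negative for $\Pi$. This gives a chain of bases
\begin{equation}\label{eq:chain}
\Pi_0=-\Pi,\ \Pi_1,\ \dots,\ \Pi_N=\Pi,
\end{equation}
which we fix. If the $k$-th reflection is in $-\beta_k\in\Pi_{k-1}$, then $\beta_1,\dots,\beta_N$ are the indivisible positive roots, each occurring once.

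\section{Vertex operator representations}

\subsection{Loop weights}
Let $\mathbb L$ be the free abelian group on symbols $\lambda_j(c)$, where $j$ is a node of $\Pi_0$ and $c\in\C^*$ is taken modulo $d_j$-th roots of unity. Give $\lambda_j(c)$ the weight of the $j$-th simple root, and extend $g(\lambda_j(z),\lambda_l(w))=g_{jl}(z/w)$ bimultiplicatively. A \emph{frame} for any base is a basis $\{\lambda_j(c)\}$ of $\mathbb L$, compatible with rescaling of $c$, whose weights and pairings are the ones prescribed by that base.

Let a frame and a node $i$ be given. For $j\ne i$ write $t=t_i$, $d=d_i$, $s=s_{ij}$ and $m=m_j$. If $i$ is not isotropic, then $s^2=t^{-m}$. When $m>0$, choose $c_1,\dots,c_m$ as follows:
\begin{equation}\label{eq:c}
\begin{cases}
c_a^{\,d}=s^{-1}t^{1-a},&i\text{ not special},\ d_{ij}=d,\\
c_1,\dots,c_m\text{ the $m$-th roots of }s^{-1},&d_{ij}>d,\\
c_1=s^{-1},\ c_2=-ts^{-1},&i\text{ special}.
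\end{cases}
\end{equation}
We also attach the following data to $i$. The last three rows will be explained in Section \ref{sec:fields}.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
&\text{ordinary}&\text{isotropic}&\text{special}\\ \hline
\varphi(z,w)&(z^d-w^d)/(z^d-tw^d)&z-w&(z+tw)/(z-t^2w)\\
\kappa&t^{1/d}&1&-t^3\\
Y(z)&X(z)&X(z)&X(z)\theta(z)\\
\eta(z)&X(z)^{-1}&zX(z)^{-1}&X(z)^{-1}\theta(-z/t)\\
\eta^*(z)&X(z)^{-1}&zX(z)^{-1}&X(z)^{-1}\theta(-tz)
\end{array}
\end{equation}
The ratio $\varphi(z,w)/\varphi(w,z)$ is $-g_{ii}(z/w)$ for special $i$, and $g_{ii}(z/w)$ otherwise. If $i$ is not isotropic, then
\begin{equation}\label{eq:const}
g_{ji}(w/y)\prod_{a=1}^m\varphi(c_aw,y)\qquad\text{and}\qquad \frac{g_{ii}(w/y)}{\varphi(w,y)\varphi(\kappa w,y)}\qquad\text{are constant.}
\end{equation}
For the first, the product over $a$ telescopes to a multiple of $(x-s)/(x-s^{-1})$, where $x=(w/y)^{d_{ij}}$. The second follows by substitution.

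\begin{lem}\label{lem:frame}
The elements $\tilde\lambda_i(z)=-\lambda_i(\kappa z)$ and $\tilde\lambda_j(z)=\lambda_j(z)+\sum_a\lambda_i(c_az)$, $j\ne i$, form a frame for the reflected base.
\end{lem}
\begin{proof}
They form a basis with the right weights and periods. The value of a pairing at infinity is $\chi$ of the weights, so it suffices to find the pairings up to constant factors.

Suppose that $i$ is not isotropic. Write $\tilde\lambda_j=\lambda_j+\mu_j$ for all $j$, including $j=i$, and extend $\varphi$ bimultiplicatively. Then
\[
\frac{g(\tilde\lambda_j,\tilde\lambda_l)}{g(\lambda_j,\lambda_l)}=\pm\frac{g(\lambda_j,\mu_l)\varphi(\mu_j,\mu_l)}{g(\lambda_l,\mu_j)\varphi(\mu_l,\mu_j)}
\]
is constant by \eqref{eq:const}. This is what we need, since the reflection preserves the form and the parity.

Suppose that $i$ is isotropic. The pairings with $\tilde\lambda_i$ are inverted, as required. Only the case $m_j=m_l=1$ needs a calculation. With $s=s_{ij}$ and $s'=s_{il}$, the new pairing is
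\[
\pm g_{jl}(x)G_s(s'x)G_{s'}(x/s)=\pm g_{jl}(x)G_{ss'}(x).
\]
For $j\ne l$ this is $\pm G_{s_{jl}ss'}$, because (D3) gives $s_{jl}=1$ or $s_{jl}ss'=1$. For $j=l$, (D1) and (D2) show that $\pm g_{jj}$ is $1$, $G_{s^{-2}}$, $G_{s^{-1}}$ or $G_{s^{-2}}G_s$. Multiplying by $G_{s^2}$ gives $G_{s^2}$, $1$, $G_{s^2}G_{s^{-1}}$ or $G_s$ respectively. In each case this is the function attached to $\alpha_j+\alpha_i$.
\end{proof}

Each base in \eqref{eq:chain} thus receives a frame.

\subsection{Free fields}\label{sec:fields}
A \emph{block} attached to a node of a frame consists of a boson, together with a fermion when the node is special. Take an ordered list of blocks. Let the $k$-th have loop weight $\mu_k(z)$, equal to the element $\lambda_i(z)$ of its frame, and let $d$, $t$, $\varphi$ refer to its node. Put
\[
X_k(z)=x_kz^{p_k}\exp\sum_{r\in d\Z\setminus0}a_{k,r}z^{-r},\qquad \theta_k(z)=\sum_{r\in\Z}\theta_{k,r}z^{-r}.
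\]
Here $p_k$ is an integer variable for isotropic blocks, and is $0$ for the others.

We regard these series as \emph{symbols}. This means that all letters commute, except that the $\theta_{k,r}$ with the same $k$ anticommute. A \emph{coefficient} of a symbol is the coefficient of one monomial at one value of $p=(p_k)$.

A \emph{field} in $z_1,\dots,z_n$ is a finite sum of products of a rational function and of factors
\[
X_k(y)^{\pm1},\qquad \partial^r\log X_k(y)\ \ (r\geq1),\qquad \partial^r\theta_k(y)\ \ (r\ge0).
\]
Each argument $y$ is $c$ or $cz_a$ with $c\in\C^*$, and denominators are products of factors $z_a$, $z_a-c$ and $z_a-cz_b$. We require that the degrees in $X_k$ and $\theta_k$ have the same parity for each special block. Let $\cL$ be the space of fields without variables. The displayed factors at distinct points, modulo periods, are algebraically independent in the graded sense, since Laurent polynomials have arbitrary jets at finitely many points.

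Define an associative product $\circ$ by Wick's rule. The multiplicative contraction of $X_k(z)$ with $X_l(w)$ is
\begin{equation}\label{eq:contr}
g(\mu_k(z),\mu_l(w))\quad(k<l),\qquad \varphi(z,w)\quad(k=l),\qquad 1\quad(k>l).
\end{equation}
The only fermionic contraction is
\[
\theta_k(z)\circ\theta_k(w)=\theta_k(z)\theta_k(w)+\frac{z^2-w^2}{(z+tw)(z+t^{-1}w)}.
\]
This is a deformed Ramond fermion of the kind used in \cite{Ber,XZ1}. Wick's rule commutes with differentiation, and with specialisation at points where no contraction has a zero or a pole.

To obtain operators, expand \eqref{eq:contr} as $b_{kl}z^\epsilon\exp\sum_{r>0}b_{kl,r}(w/z)^r$, where $\epsilon=1$ if $k=l$ is isotropic and $\epsilon=0$ otherwise. Impose
\begin{gather*}
[a_{k,r},a_{l,-r}]=b_{kl,r}\quad(r>0),\qquad x^mx^n=\prod_{k,l}b_{kl}^{m_kn_l}\,x^{m+n},\\
\theta_{k,r}\theta_{k,r'}+\theta_{k,r'}\theta_{k,r}=\delta_{r,-r'}(-1)^r(t^r+t^{-r}),
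\end{gather*}
and $p_kx^n=x^n(p_k+n_k)$ for isotropic $k$. All other pairs commute. Read a symbol as a normally ordered expression, with negative modes on the left and $x$ to the left of $p$. By Wick's theorem, operator products are the expansions of $\circ$-products.

The \emph{rescaling} $A(z)$ of $A\in\cL$ multiplies all arguments by $z$, and also multiplies the part of $x$-degree $n$ by $\prod_{k\text{ isotropic}}z^{n_k(n_k-1)/2}$. It respects $\circ$.

Let $u$ be a character of $\mathbb L$ which is holomorphic in $c$ on each $\lambda_j(c)$. The substitution $X_k(y)\mapsto u(\mu_k(y))X_k(y)$ also respects $\circ$. A field has \emph{loop weight} $\lambda$ if every such substitution multiplies it by $u(\lambda)$. A \emph{current} is the rescaling of an element of $\cL$ which has a loop weight. For currents $a,b$ of loop weights $\lambda(z),\mu(w)$,
\begin{equation}\label{eq:exch}
a(z)\circ b(w)=g(\lambda(z),\mu(w))\,b(w)\circ a(z).
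\end{equation}
Indeed, by \eqref{eq:contr} reversing the order inserts a factor $g$ for each pair of arguments, and this is a substitution in each of the two fields. The extra signs in a special block cancel by the parity condition.

A field is \emph{regular} if its coefficients are Laurent polynomials. We write $\equiv$ for equality modulo regular fields. Each block carries the currents $Y,\eta,\eta^*$ of \eqref{eq:table}, and
\begin{equation}\label{eq:dual1}
\eta(z)\circ Y(w)\equiv\frac{b\,w^d}{z^d-w^d},\qquad Y(w)\circ\eta^*(z)\equiv\frac{b^*w^d}{z^d-w^d},\qquad b,b^*\in\C^*.
\end{equation}
This is immediate unless the block is special. In that case the fermionic factor vanishes at the pole of $\varphi^{-1}$, and the zero of $\varphi^{-1}$ cancels one of the two fermionic poles. The remaining pole is at $z=w$.

\subsection{Construction of the currents}
A \emph{system} for a frame is a family of currents $e_j(z)$, possibly zero, such that $e_j(z)$ depends only on $z^{d_j}$ and has loop weight $\lambda_j(z)$. By \eqref{eq:exch} its \emph{correlation functions}
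\[
E_\beta=\prod_{a<b}\zeta(z_b,z_a)\cdot e_{j_1}(z_1)\circ\dots\circ e_{j_n}(z_n),\qquad \beta=\sum_a\alpha_{j_a},
\]
do not depend on the order of the factors. The system is \emph{admissible} if all their coefficients lie in $S$. We use the same words for currents of loop weights $-\lambda_j(z)$.

Suppose that the blocks used by a system $e$ all precede those used by a system $e'$. Then \eqref{eq:contr} shows that
\begin{equation}\label{eq:sum}
e+e'\quad\text{has correlation functions}\quad\sum_{\beta'+\beta''=\beta}E_{\beta'}*E'_{\beta''}.
\end{equation}

We now define a system $e^{(k)}$ for $\Pi_k$, using $k$ blocks. Put $e^{(0)}=0$. Let $i$ be the node of $\Pi_{k-1}$ with root $-\beta_k$, and append a block attached to this node. Set
\begin{equation}\label{eq:rec}
\begin{aligned}
\gamma^{(k)}(z)&=e_i^{(k-1)}(z)+Y_k(z),\\
e_i^{(k)}(z)&=\eta_k(\kappa z),\\
e_j^{(k)}(1)&=\widehat E_{\alpha_j+m_j\alpha_i}(1;c_1,\dots,c_{m_j})\qquad(j\ne i).
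\end{aligned}
\end{equation}
Here $\widehat E$ is the correlation function of $e^{(k-1)}$ with its $i$-th current replaced by $\gamma^{(k)}$. The current $e_j^{(k)}(z)$ is the rescaling of $e_j^{(k)}(1)$. Its loop weight is $\tilde\lambda_j(z)$, and it depends only on $z^{d_j}$ by \eqref{eq:c} and the symmetry of $\widehat E$.

\begin{prop}\label{prop:half}
{\rm(1)} The recursion is well defined, and every system $e^{(k)}$ is admissible.

{\rm(2)} Let $\{\lambda_j(c)\}$ be the frame of $\Pi$. If $\beta_k=\alpha_j$, there are $a,c\in\C^*$ such that $\gamma_j(z)=a\gamma^{(k)}(cz)$ has loop weight $-\lambda_j(z)$ and
\begin{equation}\label{eq:dual}
e_l^{(N)}(z)\circ\gamma_j(w)\equiv\delta_{lj}\,\frac{w^{d_j}}{z^{d_j}-w^{d_j}}\qquad(l\in I).
\end{equation}

{\rm(3)} The system $(\gamma_j)_{j\in I}$ is admissible.
\end{prop}

\subsection{The Fock space}
Fix $C^{1/2}\in\C^*$. Adjoin to the modes of the $N$ blocks an anti-isomorphic copy of them. Denote the anti-isomorphism by $\tau$, and write $\bar a(z)=\tau(a(1/z))$. The loop weight of $\bar X_k(z)$ is the image of $\mu_k(1/z)$ under $\lambda_j(c)\mapsto\lambda_j(1/c)$, in the frame of $\Pi$. The barred blocks come after the unbarred ones in \eqref{eq:contr}.

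Adjoin also $K_i^{\pm1}$ and $h_{i,r}$, with the relations among the $\psi$'s in Definition \ref{def:U}. They commute with the fermions and with $p$ and $\tau(p)$. Conjugation by $\psi_i^\pm(z)$ is required to multiply an operator $X_k(w)$ or $\bar X_k(w)$ of loop weight $\mu$ by
\begin{equation}\label{eq:conj}
g(\lambda_i(C^{\pm1/2}z),\mu),\quad\text{expanded in }z^{\mp1}.
\end{equation}
The same rule then holds for every current.

These conditions only prescribe scalar commutators between oscillators and commutation factors between zero modes. Since $g_{ij}=g_{ji}$, the map $\tau$ extends to an anti-involution with $\tau(\psi_i^\pm(z))=\psi_i^\mp(1/z)$.

Let $\mathbb T$ be the algebra generated by the $x^n$ and the functions of $p$. Let $W$ be any $Q$-graded module over the algebra generated by $\mathbb T$, $\tau(\mathbb T)$ and the $K_i^{\pm1}$, spanned by joint eigenvectors of $p$ and $\tau(p)$. The Fock space is
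\[
\cF(W)=\C[a_{k,-r},\bar a_{k,-r},h_{i,-r}]_{r>0}\otimes\bigotimes_{k\text{ special}}\big({\textstyle\bigwedge}[\theta_{k,-r}]_{r>0}\otimes{\textstyle\bigwedge}[\bar\theta_{k,-r}]_{r>0}\big)\otimes W.
\]
Positive modes kill $W$, and $\theta_{k,0}$ and $\bar\theta_{k,0}$ act on $W$ as $1$.

\begin{theo}\label{thm:main}
Let $\g$ be in \eqref{eq:list}, let $\Pi$ be any base, and let $C^{1/2}\in\C^*$. With the sign convention of Section \ref{sec:signs}, the currents $\psi_i^\pm(z)$ and
\begin{equation}\label{eq:main}
\begin{aligned}
e_i(z)&=e_i^{(N)}(z)+\bar e_i^{\,(N)}(z),\\
f_i(z)&=\gamma_i(Cz)\,\psi_i^+(C^{1/2}z)+\psi_i^-(C^{-1/2}z)\,\bar\gamma_i(C^{-1}z)
\end{aligned}
\end{equation}
define a representation of $\Uq(\g)$ on $\cF(W)$.
\end{theo}

These currents are finite sums of normally ordered exponentials, multiplied by polynomials in the fermions and in derivatives of the free fields. There are $2N+|I|$ bosons, and two fermions for each special block. For $\g=\dot\g^{(1)}$ the total is $\dim\dot\g$. Proposition \ref{prop:half} and Theorem \ref{thm:main} are proved in the next section.

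\begin{example}
For $\osp(1|2)^{(1)}$ there is one special block, with $t=-q^{(\alpha,\alpha)}$, and $b=1-t$ in \eqref{eq:dual1}. After absorbing $\kappa$ in the arguments of the free fields, we get
\begin{align*}
e(z)&=X(z)^{-1}\theta(-z/t)+\bar X(z)^{-1}\bar\theta(-tz),\\
(1-t)f(z)&=X(Cz)\theta(Cz)\psi^+(C^{1/2}z)+\psi^-(C^{-1/2}z)\bar X(z/C)\bar\theta(z/C).
\end{align*}
\end{example}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Poles of products}
At every point, a field $F$ multiplied by its denominator has a Taylor series with coefficients in $\cL$. A linear functional $\ell$ on $\cL$ therefore gives a formal meromorphic germ $\ell(F)$ at that point.

Let $\langle F\rangle\subset\cL$ be the span of these Taylor coefficients, over all points. A functional $\ell$ kills $\langle F\rangle$ if and only if all the germs $\ell(F)$ vanish. Hence $\langle F\rangle$ is unchanged when $F$ is multiplied by a nonzero rational function. For the same reason, it is spanned by the iterated Laurent coefficients of $F$, for any fixed order of the variables.

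A \emph{distribution} is a finite linear combination of derivatives at points of $(\C^*)^n$. By Krull's intersection theorem, a regular symmetric field $F$ has its coefficients in an ideal of $\Lambda_\beta$ if and only if $D(F)=0$ for every distribution $D$ killing that ideal.

For a rescaling $a(z)$ and a subspace $\cV\subset\cL$, let $a\cdot\cV$ be the span of the Laurent coefficients of $a(z)\circ T$, for $T\in\cV$, at all points of $\C^*$. Let $[a,\cV]$ be the span of the polar coefficients. Let $[a,b]$ be the set of polar coefficients of $a(z)\circ b(w)$ in the variable $z/w$; they are rescalings in $w$.

\begin{lem}\label{lem:calc}
For currents $a,b$ and any $\cV\subset\cL$,
\begin{align}
[a,b\cdot\cV]&\subset[a,b]\cdot\cV+b\cdot[a,\cV],\label{eq:L}\\
[[a,b],\cV]+b\cdot[a,\cV]&=[a,[b,\cV]]+b\cdot[a,\cV].\label{eq:J}
\end{align}
\end{lem}
\begin{proof}
Let $\ell$ kill $b\cdot[a,\cV]$, and let $T\in\cV$. The germ of $\ell(a(z)\circ b(w)\circ T)$ at $(z_0,w_0)$ can have poles only on $z=z_0$, on $w=w_0$ and on $z/w=z_0/w_0$. By \eqref{eq:exch} there is no pole on $z=z_0$. So the germ is a Laurent series in $u=z/w-z_0/w_0$ and $v=w-w_0$.

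If $\ell$ kills $[a,b]\cdot\cV$, there are no negative powers of $u$. Every coefficient in $v$ is then regular in $z$, which proves \eqref{eq:L}.

Next, $\ell$ kills $[[a,b],\cV]$ if and only if, in all these germs, no term has negative powers of both $u$ and $v$. Re-expanding in $v$ at fixed $z$ is a triangular change on such terms. So the same condition says that $\ell$ kills $[a,[b,\cV]]$.
\end{proof}

\begin{lem}\label{lem:duality}
Let $e_j$ and $\gamma_j$ be systems of opposite loop weights. Assume that $e_l(z)\circ\gamma_j(w)\equiv\delta_{lj}\,\varepsilon_z(w)$, where $\varepsilon_z(w)=w^{d_j}/(z^{d_j}-w^{d_j})$. Let $\Gamma_\beta$ be the correlation functions of $\gamma$.

{\rm(1)} Suppose that $\Gamma_{\beta-\alpha_j}$ and $P\Gamma_\beta$ are regular, where $P\in\Lambda_\beta$. Then for every distribution $D$,
\begin{equation}\label{eq:polar}
e_j(z)\circ D(P\Gamma_\beta)\equiv D\big(P\,(\Gamma_{\beta-\alpha_j}*\varepsilon_z)\big).
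\end{equation}

{\rm(2)} Suppose that, for $\beta\ne0$, no nonzero $T\in\langle\Gamma_\beta\rangle$ has $[e_j,T]=0$ for all $j$. Then $\gamma$ is admissible.
\end{lem}
\begin{proof}
For each variable $w_a$ we can write $\Gamma_\beta$ as $\prod_{b\neq a}\zeta(w_b,w_a)\,\gamma(w_a)\circ\Gamma(\text{the other variables})$. So for generic $w$, the polar part in $z$ of $e_j(z)\circ\Gamma_\beta$ is $\Gamma_{\beta-\alpha_j}*\varepsilon_z$. Multiply the difference of these two fields by $P$. The result can have poles only on divisors $z=cw_a$, and it has none there. Hence it is regular, which gives (1).

For (2) we use induction on $\beta$. Choose $P\ne0$ with $P\Gamma_\beta$ regular, and let $D$ kill $PS_\beta$. For generic $z$, the coefficients of $\Gamma_{\beta-\alpha_j}*\varepsilon_z$ lie in $S_\beta$ locally near the support of $D$. So the right side of \eqref{eq:polar} vanishes for every $j$, and $D(P\Gamma_\beta)=0$ by hypothesis. Thus $P\Gamma_\beta$ has its coefficients in $PS_\beta$.
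\end{proof}

\begin{lem}\label{lem:block}
In each block the currents $Y$ and $\eta$ are admissible systems of rank one.
\end{lem}
\begin{proof}
If the block is not special, the correlation functions are $\prod_aY(z_a)$ and $\prod_a\eta(z_a)$, and Lemma \ref{lem:cycle}(2) applies.

Let the block be special. The replacement $X\mapsto X^{-1}$, $\theta(z)\mapsto\theta(-z/t)$ preserves contractions and takes $Y$ to $\eta$, so we need only treat $Y$. By \eqref{eq:dual1} and Lemma \ref{lem:duality}(2), it suffices to show that a nonzero field $T$ of the block, of degree $n$ in $X$ and with $[\eta,T]=0$, has $n=0$.

The residue of $\eta(z)\circ\eta(w)$ at $z=-w/t$ is a nonzero multiple of $M(w)=X(w)^{-1}X(-w/t)^{-1}$. By \eqref{eq:J}, $M(w)\circ T$ is regular. Choose a monomial in the $X(c)^{\pm1}$ which occurs in $T$, and take the accompanying terms of highest degree in the derivatives of $\log X$. In $M(w)\circ T$ these terms are multiplied by $M(w)h(w)$, where $h$ is a product of functions $\varphi^{\pm1}$.

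By algebraic independence, $h$ has no pole in $\C^*$. It is finite at $0$ and $\infty$, so it is constant. But $h(0)/h(\infty)=t^{2n}$, and therefore $n=0$.
\end{proof}

\subsection{Reflection of admissible systems}
We prove Proposition \ref{prop:half}(1). Let $e'$ be an admissible system and $i$ a node. Append a block with currents $X,Y,\eta,\eta^*$, put $\gamma=e_i'+Y$, and define $e$ by \eqref{eq:rec}. By \eqref{eq:sum} and Lemma \ref{lem:block}, $\widehat E$ has its coefficients in $S$. In particular it is regular, so $e$ is well defined.

For $j\ne i$ and $0\leq n\le m=m_j$, let $y_n(w)$ be the rescaling of $\widehat E(1;c_1,\dots,c_n)$. Thus $y_0=e'_j$ and $y_m=e_j$.

\begin{lem}\label{lem:string}
{\rm(1)} For $n<m$, the current $y_{n+1}$ lies in $[y_n,\gamma]$, up to a scalar and a rescaling.

{\rm(2)} The product $e_j(w)\circ\gamma(z)$ is regular.

{\rm(3)} The part of $e_j(w)$ of degree $m$ in $X$ is $e'_j(w)M_j(w)$, where $M_j(w)$ is a nonzero constant times $\prod_aX(c_aw)$. If $e_j'$ uses only blocks later than those of $e'_i$, there are no other terms.
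\end{lem}
\begin{proof}
Up to a power of $w$,
\[
y_n(w)\circ\gamma(z)=\frac{\widehat E(w;c_1w,\dots,c_nw,z)}{h_n},\qquad h_n=\zeta_{ij}(z,w)\prod_{a\le n}\zeta_{ii}(z,c_aw).
\]
By \eqref{eq:c}, $h_n$ vanishes at $z=c_{n+1}w$. This gives (1).

For (2), $h_m$ is constant if $i$ is isotropic or $m=0$. If $i$ is ordinary, $h_m$ is proportional to $z^{d_{ij}}-sw^{d_{ij}}$. If $i$ is special, it is proportional to
\[
(z-t^{-2}c_1w)(z+t^{-1}c_1w)(z-t^2c_1w).
\]
Each of these simple zeros creates an oriented cycle. In the ordinary case, and for the first special zero, the cycle has the form $z\to c_aw\to\dots\to w\to z$. For the other two special zeros it is $z\to c_2w\to c_1w\to z$. By Lemma \ref{lem:cycle}(1), the numerator vanishes at each zero.

For (3) expand $\widehat E$ by \eqref{eq:sum}. The part of degree $m$ is $e'_j(w)\prod_a\zeta_{ji}(w,c_aw)$ times the correlation function of $Y$ at $(c_aw)$. The factors $\zeta_{ji}$ are nonzero. In the special case the correlation function at $z_2=-tz_1$ equals $(z_1+z_2)X(z_1)X(z_2)$. So $M_j$ has the stated form in all cases.

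Finally, suppose that $e_j'$ comes after $e_i'$. Any term assigning a nonempty set of the $c_aw$ to $e'_i$ vanishes, because the first element of this set has an arrow to $w$ or to an earlier $c_bw$.
\end{proof}

\begin{prop}\label{prop:reflect}
The system $e$ is admissible for the reflected base.
\end{prop}
\begin{proof}
In a correlation function $E$ of $e$, put the factors $\eta$ on the left, where they have no contraction with earlier blocks, and use \eqref{eq:sum}. This shows that each coefficient of $E$ is the image of a coefficient of a correlation function of $e'$ under a linear map which does not depend on $e'$. It therefore suffices to treat a class of systems whose coefficients span $S$.

Take bosons $Z_1,\dots,Z_n$ of loop weights $\lambda_{j_1},\dots,\lambda_{j_n}$, and put $e'_l=\sum_{j_a=l}Z_a$. Discard all terms of degree at least $2$ in any one $Z_a$, so that no self-contractions are needed. The coefficients of these systems are multiples of shuffle products of monomials, and they span $S$.

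We use induction on $n$. For $n=0$ we have only $e_i$, and Lemma \ref{lem:block} applies. Now let $e$ and $E$ come from $Z_1,\dots,Z_{n-1}$. Insert $Z=Z_n$, of colour $j$, just before the block $X$. We must show that the term $\delta E$ linear in $Z$ has its coefficients in the shuffle algebra of the reflected base. Two kinds of variation have this property.

(a) Let $Z'$ be a current of loop weight $\tilde\lambda_l$, equal to $Z$ times a monomial in $X^{\pm1}$, whose contraction with $X$ on its right is constant. Adding $Z'$ to $e_l$ changes $E$ by
\[
\sum_{a\text{ of colour }l}\ \prod_{b\ne a}\zeta(z_b,z_a)\,Z'(z_a)\circ E(\text{the other variables}).
\]
All contractions here are constant, so the coefficients lie in $S*\Lambda_{\alpha_l}\subset S$.

(b) Let $J(z)$ be a current of loop weight $0$. Let $J_0F$ be the sum of the residues of $J(z)\circ F\,dz/z$ in $\C^*$. By \eqref{eq:exch}, $J_0$ is the commutator with the zero mode of $J$. Hence it is a derivation of $\circ$, and each coefficient of $J_0E$ is a finite linear combination of coefficients of $E$.

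\emph{Case 1: $j\ne i$ and $i$ is not isotropic.} By Lemma \ref{lem:string}(3), inserting $Z$ adds $ZM_j$ to $e_j$ and changes nothing else. This is a variation (a), by \eqref{eq:const}.

\emph{Case 2: $j=i$.} Take $J(z)=Z(z)\eta^*(z)$. Then $J_0$ kills the earlier fields, and $J_0Y$ is a nonzero multiple of $Z$ by \eqref{eq:dual1}. Normalise $J$ so that $J_0Y=Z$. Inserting $Z$ then changes $e_l$ by $J_0e_l$ for $l\ne i$, and leaves $e_i$ fixed. So $\delta E$ is $J_0E$ minus the variation caused by adding $J_0e_i$ to $e_i$.

If $i$ is isotropic, $\eta\circ\eta^*$ is regular and $J_0e_i=0$. Otherwise the only pole of $\eta(w)\circ\eta^*(z)$ is a simple one at $w^d=(\kappa z)^d$. In the special case this is because the fermionic factor vanishes at the pole of $\varphi$, while $\varphi$ cancels the fermionic pole at $w=-tz$. Therefore $J_0e_i(z)$ is a multiple of $Z(z)X(z)^{-1}X(\kappa z)^{-1}$. By \eqref{eq:const} it gives a variation (a).

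\emph{Case 3: $j\ne i$ and $i$ is isotropic.} Rename the last block $X_2,\eta_2$. Insert another isotropic block $X_1,\eta_1$ of colour $i$ just before $Z$, and add $X_1$ to $e_i'$. Call the reflection of this larger system $e^+$. It suffices to treat $e^+$, since the original problem is its part of degree $0$ in $X_1$.

Take $J=\eta_1X_2$. Direct contraction gives
\[
J_0X_1=X_2,\qquad J_0\eta_2=-\eta_1,
\]
and $J_0$ kills $X_2$, $\eta_1$, $ZM_j(X_2)$ and the earlier fields. So $\exp(-J_0)$ acts by finite sums on products of the currents $e^+$. It takes $X_1+X_2$ to $X_1$, and $\eta_2$ to $\eta_1+\eta_2$. It therefore takes $e^+$ to the sum of two systems: the reflection of $(Z_1,\dots,Z_{n-1})$ by the block $X_1$, and the reflection of $Z$ by the block $X_2$.

The first system is admissible by induction. In the second, the only weights are $r\alpha_i$ and $\alpha_j+r\alpha_i$ of the reflected base. Its correlation functions are regular, since the only possible pole of $(ZM_j)(w)\circ\eta_2(z)$ is a simple one at the zero $z=sw$ of the new $\zeta_{ij}$. So it is admissible by Lemma \ref{lem:cycle}(2). The sum is admissible by \eqref{eq:sum}, and then so is $e^+$, by (b).
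\end{proof}

\subsection{The dual currents}
Let $\cN_k\subset\cL$ be the sum of the spaces $\langle\gamma^{(l_1)}(z_1)\circ\dots\circ\gamma^{(l_n)}(z_n)\rangle$, over all $n\geq0$ and $l_a\leq k$. By \eqref{eq:exch}, the order of the factors does not matter. So $\cN_k$ is obtained from $\cN_{k-1}$ by repeatedly applying $\gamma^{(k)}\cdot$.

The weights of $\cN_k$ are sums of the $-\beta_l$ with $l\le k$. They are non-positive for both $\Pi_k$ and $\Pi$, and the part of weight $0$ is $\C$.

\begin{prop}\label{prop:N}
{\rm(1)} $[e_j^{(k)},\cN_k]\subset\cN_k$ for all $j$.

{\rm(2)} If $T\in\cN_k$ and $[e^{(k)}_j,T]=0$ for all $j$, then $T$ is a scalar.
\end{prop}
\begin{proof}
We use induction on $k$, with the notation of the previous subsection. Write $\cN=\cN_k$ and $\cN'=\cN_{k-1}$. The new block has no contraction with an element of $\cN'$ on its right. Hence $[\eta,\cN']=0$ and $[\gamma,A]=[e_i',A]\subset\cN'$ for $A\in\cN'$.

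(1) We have $[y_0,\cN']\subset\cN'$. By Lemma \ref{lem:string}(1) and \eqref{eq:J},
\[
[y_{n+1},\cN']\subset[y_n,[\gamma,\cN']]+\gamma\cdot[y_n,\cN'].
\]
So $[e_j,\cN']\subset\cN$ for all $j$. Moreover $[e_j,\gamma]$ consists of scalars, by Lemma \ref{lem:string}(2) and \eqref{eq:dual1}. Now \eqref{eq:L} gives $[e_j,\cN]\subset\cN$.

(2) We first show that
\begin{equation}\label{eq:pbw}
T\in\cN,\quad[\eta,T]=0\qquad\Longrightarrow\qquad T\in\cN'.
\end{equation}
Let $\Gamma_n$ and $E^Y_n$ be the $n$-point correlation functions of $\gamma$ and $Y$. Both have coefficients in $S_n=S_{n\alpha_i}\subset\Lambda_n=\Lambda_{n\alpha_i}$. Let $F_n$ be the sum of the $\langle\Gamma_r\circ A\rangle$ with $r\le n$ and $A\in\cN'$. Suppose that $T\in F_n$ with $n\ge1$. Modulo $F_{n-1}$, write
\[
T=\sum_aD_a(\pi\,\Gamma_n\circ A_a).
\]
Here the $A_a\in\cN'$ are linearly independent, the $D_a$ are distributions on $\Lambda_n$, and $\pi=\prod_b\pi_0(z_b)$ clears the poles.

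The part of $T$ of degree $n$ in $X$ is $\sum_aD_a(\pi E^Y_n)A_a$. Hence $[\eta,D_a(\pi E_n^Y)]=0$ for each $a$. By \eqref{eq:polar}, $D_a(\pi(E^Y_{n-1}*\varepsilon_z))=0$, since this rational function of $z$ has no poles and vanishes at infinity. Repeating the argument gives $D_a(\pi(\varepsilon_{w_n}*\dots*\varepsilon_{w_1}))=0$ for generic $w_b$. Linear combinations of the $\varepsilon_w$ have arbitrary jets at finitely many points. Therefore $D_a$ kills $\pi S_n$.

The ideal $S_n$ is homogeneous, so its associated primes are invariant under scaling. None of them contains a nonzero function of the form $\prod_b\pi_0(z_b)$. Such functions are thus not zero divisors on $\Lambda_n/S_n$. This has two consequences.

First, $\pi\,\Gamma_n\circ A_a$ has its coefficients in $S_n$, because this is true locally wherever the $z_b$ avoid a finite set. Second, $\pi S_n=S_n\cap\pi\Lambda_n$. By the Artin--Rees lemma we can therefore write $D_a=D'_a+D''_a$, with distributions $D_a'$ killing $S_n$ and $D''_a$ killing $\pi\Lambda_n$.

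The term with $D_a'$ vanishes. The term with $D_a''$ is a combination of Laurent coefficients of $\Gamma_n\circ A_a$ in which some exponent is negative. These lie in $F_{n-1}$, since $[\gamma,A_a]\subset\cN'$. Hence $T\in F_{n-1}$, and \eqref{eq:pbw} follows by descent.

Now let $\cV$ be the space of $T\in\cN$ with $[e_j,T]=0$ for all $j$. By \eqref{eq:pbw}, $\cV\subset\cN'$. For $j\ne i$, the part of $e_j(w)\circ T$ of degree $m_j$ in $X$ is $M_j(w)(e'_j(w)\circ T)$. Hence $[e'_j,\cV]=0$. Since $[e_j,\gamma]$ consists of scalars for every $j$, \eqref{eq:J} shows that $[e_i',\cV]=[\gamma,\cV]\subset\cV$.

Take a nonzero weight vector $T\in\cV$ and apply $[e'_i,\cdot\,]$ repeatedly. The weights of $\cN'$ are non-positive for $\Pi_{k-1}$, so there is a last nonzero result, say after $n$ steps. It is killed by every $e_j'$, so it is a scalar by induction. Thus $T$ has weight $n\beta_k$. The weights of $\cN$ are non-positive for $\Pi$, so $n=0$.
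\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:half}(2) and (3)]
Let $\beta_k=\alpha_j$. The element $A=\gamma^{(k)}(1)$ of $\cN_N$ is nonzero and has weight $-\alpha_j$. By Proposition \ref{prop:N}(1), the polar coefficients of $e_l^{(N)}(z)\circ A$ lie in $\cN_N$ and have weight $\alpha_l-\alpha_j$. So they vanish for $l\ne j$, and are scalars for $l=j$. By Proposition \ref{prop:N}(2), they are not all zero.

Let $\mu$ be the loop weight of $A$. A substitution $u$ fixes scalars, and multiplies $e_j^{(N)}(z)\circ A$ by $u(\lambda_j(z)+\mu)$. Comparing leading coefficients at a pole $z=z_0$ gives $\mu=-\lambda_j(z_0)$. Hence there is only one pole, up to $d_j$-th roots of unity. Comparing the next coefficients shows that it is simple. Rescaling and normalising give \eqref{eq:dual}.

Part (3) now follows from Lemma \ref{lem:duality}(2) and Proposition \ref{prop:N}(2).
\end{proof}

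\subsection{The defining relations}
Write $f_i=f_i'+f_i''$ for the two terms in \eqref{eq:main}. Then $\tau(e_i(z))=e_i(1/z)$ and $\tau(f'_i(z))=f''_i(1/z)$. All the identities below hold between normally ordered expressions, so we may apply $\tau$ to them.

Relations \eqref{eq:pp} and \eqref{eq:pe} hold by construction. By \eqref{eq:conj}, conjugation by $\psi^+_i(z)$ multiplies $f'_j(w)$ by $g_{ij}(C^{-1/2}z/w)^{-1}$. Conjugation by $\psi_i^-(z)$ multiplies the two factors of $f'_j(w)$ by
\[
g_{ij}(C^{-3/2}z/w)^{-1}\qquad\text{and}\qquad g_{ij}(C^{-3/2}z/w)\big/g_{ij}(C^{1/2}z/w).
\]
This proves \eqref{eq:pf} for $f'$, and hence for $f''$.

By \eqref{eq:exch} and \eqref{eq:conj}, the products $e_i(z)f_j'(w)$ and $f_j'(w)e_i(z)$ are the expansions at $z=\infty$ and $z=0$ of the same expression
\[
\big(e_i(z)\circ\gamma_j(Cw)\big)\,\psi_j^+(C^{1/2}w).
\]
The barred part of $e_i$ contributes no pole. So \eqref{eq:dual} gives
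\[
[e_i(z),f'_j(w)]=\delta_{ij}\,\delta_i\big(\tfrac z{Cw}\big)\psi_i^+(C^{1/2}w).
\]
Applying $\tau$ gives the other term of \eqref{eq:ef}.

It remains to check the Serre relations. The system $e^{(N)}$ is admissible. So is $\bar e^{\,(N)}$, because $S$ is stable under inversion. By \eqref{eq:sum} and Lemma \ref{lem:serre}, the $e_i$ satisfy the Serre relations.

Moving the Cartan currents to the right shows that $f'(w_1)\cdots f'(w_n)$ is an expansion of
\[
\gamma(Cw_n)\circ\dots\circ\gamma(Cw_1)\prod_a\psi^+(C^{1/2}w_a).
\]
Let $R'$ be its product with $\prod_{a<b}\zeta(w_a,w_b)$. By Proposition \ref{prop:half}(3), the coefficients of $R'$ lie in $S$. Applying $\tau$ gives the same for the analogous function $R''$ of $f''$.

The product $f''_j(w)f_i'(z)$ has no contractions. The operator $\gamma_i(Cz)$ commutes with $f''_j(w)$, since the two factors of $f_j''$ contribute $g_{ij}(C^2z/w)^{-1}$ and $g_{ij}(C^2z/w)$. With \eqref{eq:pf}, this gives
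\[
f'_i(z)f_j''(w)=g_{ij}(z/w)^{-1}f''_j(w)f'_i(z).
\]
Move every $f''$ to the left in $f(w_1)\cdots f(w_n)$. The result is the expansion of $\sum R''*R'$ divided by $\prod_{a<b}\zeta(w_a,w_b)$. Lemma \ref{lem:serre} applies, and Theorem \ref{thm:main} is proved. \qed

\section{Highest weight vectors}

Give $e_{i,r}$, $f_{i,r}$ and $h_{i,r}$ the degree $r$.

\begin{theo}\label{thm:hw}
For every $C^{1/2}\in\C^*$ and every $(\nu_i)\in(\C^*)^I$, there is a module $W$ such that $\cF(W)$ contains a nonzero vector $v$ with
\[
K_iv=\nu_iv,\qquad e_{i,0}v=0\qquad(i\in I),
\]
which is killed by every element of $\Uq(\g)$ of positive degree.
\end{theo}

The vector $v$ is a highest weight vector for the standard triangular decomposition used in \cite{XZ1}. Whenever the Drinfeld--Jimbo algebra acts through $\Uq(\g)$, as in Remark \ref{rem:pres}, its generator $e_0$ has positive degree. In those cases every irreducible highest weight module, at every level, is a subquotient of a Fock space.

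\begin{proof}
Let $W\subset\mathbb T$ be the two-sided ideal of elements with finite support in $p$. Since $\chi$ is symmetric, there is a function $\rho:Q\to\C^*$ with
\[
\rho(\alpha+\beta)=\rho(\alpha)\rho(\beta)\chi(\alpha,\beta)^{-1},\qquad \rho(\alpha_i)=-1.
\]
For $a\in\mathbb T$ of weight $\alpha$ and $b\in W$ of weight $\beta$, define
\[
a\cdot b=ab,\qquad \tau(a)\cdot b=\rho(\alpha)\chi(\alpha,\beta)^{-1}ba,\qquad K_i\cdot b=\nu_i\chi(\alpha_i,\beta)b.
\]
The condition on $\rho$ makes the second formula an action of $\tau(\mathbb T)$. We also have $a'\tau(a)=\chi(\alpha',\alpha)\tau(a)a'$ for $a'$ of weight $\alpha'$, as \eqref{eq:contr} requires. So $W$ is a module of the kind used in Theorem \ref{thm:main}.

Put $H(p)=\sum_kp_k(p_k-1)/2\geq0$. Define the energy on $\cF(W)$ to be $H(p)+\tau(H(p))$ plus the usual oscillator degree. By the definition of rescaling, an element of degree $r$ lowers the energy by $r$.

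Let $v\in W$ be the characteristic function of the finite set $\{H(p)=0\}$. It has weight $0$ and energy $0$. Hence $K_iv=\nu_iv$, and every element of positive degree kills $v$.

Let $a_i\in\mathbb T$ be the oscillator-free part of the zero mode of $e_i^{(N)}$, with each $\theta_{k,0}$ replaced by $1$. It commutes with $H(p)$, and therefore with $v$. Since $e_{i,0}v$ has energy $0$, only the oscillator-free parts contribute to it. We conclude that
\[
e_{i,0}v=a_i\cdot v+\tau(a_i)\cdot v=a_iv-va_i=0.\qedhere
\]
\end{proof}

\end{document}
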